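\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Net}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cT}{{\mathcal T}}

\title[Pseudospectrum for doubly stochastic profiles]{On pseudospectrum of random matrices with doubly stochastic and symmetric variance profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

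\begin{document}

\begin{abstract}
Let $A$ be an $n\times n$ matrix of independent centered Gaussians whose variances are at most $1/d$ and sum to one in every row and column. Tikhomirov proved that
$s_{\min}(A-z\,\Id)\geq\exp(-n^{1+o(1)}/d)$ for $z\neq0$ and $d\geq n^\varepsilon$, and conjectured that double stochasticity permits a much better estimate. We disprove the conjecture: for a suitable band profile, with high probability
$$
s_{\min}(A-z\,\Id)\leq \exp(-cn/d)
$$
simultaneously for all $|z|\leq r$, where $r<1$ is arbitrary. For every symmetric profile we prove the lower bound $|z|\exp(-C\sqrt{n\log n})$. We also show that symmetry does not give a polynomial bound. There are symmetric doubly stochastic profiles, with all non-zero variances within a factor of two of each other, for which the $\exp(-n^{c})$--pseudospectrum of the complex Gaussian matrix covers the same disc.
\end{abstract}

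\maketitle

\section{Introduction}

Let $S=(s_{ij})$ be an $n\times n$ matrix with non-negative entries. A random matrix with {\it variance profile} $S$ is a matrix $A=(\sqrt{s_{ij}}\,\xi_{ij})$, where the $\xi_{ij}$ are i.i.d.\ centered variables of unit variance. Its {\it $\delta$--pseudospectrum} is
$$
\Lambda_\delta(A):=\{z\in\C:\ s_{\min}(A-z\,\Id)\leq\delta\}.
$$
This set measures how far the eigenvalues can move under perturbations of norm $\delta$. Showing that a given $z$ is unlikely to belong to it is also the hard step in Girko's approach to the limiting spectral distribution; see \cite{BC}.

Polynomial lower bounds on $s_{\min}(A-z\,\Id)$ are known for dense and for broadly connected profiles \cite{RZ,Cook}, and an exponentially small bound for block band matrices was obtained in \cite{JJLO}. The first estimate for arbitrary sparse profiles is due to Tikhomirov \cite{T}. Suppose that the row and column sums of $S$ are at most one, that $s_{ij}\leq1/d$ with $d\geq n^\varepsilon$, and that the entries are Gaussian. His theorem says that for every fixed $z\neq0$,
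\begin{equation}\label{eq:tikh}
s_{\min}(A-z\,\Id)\geq \exp\big(-n^{o(1)}\,n/d\big)
\end{equation}
with probability $1-o(1)$. A nilpotent block profile shows that the exponent is sharp. That profile has zero rows, and it is conjectured in \cite[Sections~1 and~3]{T} that \eqref{eq:tikh} can be significantly improved when $S$ is {\it doubly stochastic}.

The circular law for doubly stochastic profiles has since been established, first for large $d$ with the help of \eqref{eq:tikh} \cite{Han24}, then for periodic bands of any diverging width \cite{Han26}, and finally for all profiles with $d\to\infty$ \cite{HS}. The last two works succeed by computing the determinant directly, and they leave the pseudospectrum undetermined. Even for periodic band matrices, where a polynomial bound is considered plausible, the available estimates are of the form \eqref{eq:tikh}; see \cite[Section~1]{Han26}.

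\bigskip

In this paper we settle the conjecture and then study what symmetry of the profile can add. Write $\D_r:=\{z\in\C:|z|\leq r\}$. Our first result shows that the conjecture is false, even for band matrices and even if one is free to choose $z$ in $\D_r$.

\begin{theorem}\label{th:ds}
For every $r\in(0,1)$ there are $C,c>0$ with the following property. Let $d\geq C$ and $n\geq Cd$ be integers. There is a doubly stochastic $n\times n$ profile with $\frac1{2d}\leq\max s_{ij}\leq\frac1d$ and $s_{ij}=0$ for $|i-j|>Cd$, such that the real or complex Gaussian matrix $A$ with this profile satisfies
$$
\Prob\big\{\D_r\subset\Lambda_{\exp(-cn/d)}(A)\big\}\geq1-\exp(-cn/d).
$$
\end{theorem}

The profile in Theorem~\ref{th:ds} carries a net current around a cycle. A symmetric profile carries no such current, and for it the worst case is much milder.

\begin{theorem}\label{th:lower}
Assume that $\xi_{11}$ is real with density at most $\rho_0$, or has independent real and imaginary parts with densities at most $\rho_0$. Then for every $n\geq2$, every symmetric profile $S$ and every $z\neq0$,
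$$
\Prob\big\{s_{\min}(A-z\,\Id)\geq|z|\exp\big(-C\sqrt{n\log n}\big)\big\}\geq1-\frac1n,
$$
where $C$ depends only on $\rho_0$.
\end{theorem}

No condition is placed here on the size of $z$ or of the variances. The theorem improves on \eqref{eq:tikh} whenever $d\leq n^{1/2-\varepsilon}$, in particular for periodic band matrices.

For a symmetric profile the $(i,j)$ and $(j,i)$ entries of the resolvent have the same law, and their product is typically bounded. It is therefore tempting to expect a polynomial estimate. Our main result shows that there is none.

\begin{theorem}\label{th:sym}
For every $r\in(0,1)$ there are $C,\theta>0$ with the following property. Let $d,n$ be integers and let $C\leq D\leq\min(d,n/d)$. There is a symmetric doubly stochastic $n\times n$ profile whose non-zero entries lie in $[\frac1{2d},\frac1d]$, with $s_{ij}=0$ for $|i-j|>Dd$, such that the complex Gaussian matrix $A$ with this profile satisfies
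$$
\Prob\big\{\D_r\subset\Lambda_{\exp(-D^\theta)}(A)\big\}\geq1-\exp(-D^\theta).
$$
\end{theorem}

Take $d=\lceil n^\varepsilon\rceil$ with $\varepsilon<1/2$, complex Gaussian entries and a fixed $z\in\D_r\setminus\{0\}$. The worst case of $\log(1/s_{\min}(A-z\,\Id))$ over doubly stochastic profiles with $s_{ij}\leq 1/d$ is then $n^{1-\varepsilon+o(1)}$. Over the symmetric ones it lies between $n^{\theta\varepsilon}$ and $n^{1/2+o(1)}$. The choice $D=(\log n)^{2/\theta}$ shows that polynomial bounds already fail when the bandwidth exceeds $d$ by a polylogarithmic factor.

We do not find the optimal exponent in the symmetric case, and we do not decide whether a polynomial bound holds for translation invariant bands. Theorem~\ref{th:sym} shows that a proof of such a bound must use more than symmetry, stochasticity and comparability of the non-zero variances.

\bigskip

We now outline the proofs. The profiles are made of $d\times d$ Gaussian blocks joined by weak links. For Theorem~\ref{th:ds} we send a fixed current first along one chain of blocks and then along many parallel chains. A solution of the eigenvalue equation grows along the first part and decays along the second, which gives an approximate null vector. The recursive test vector follows the nilpotent example of \cite{T}, and the mechanism is familiar from twisted Toeplitz matrices \cite{TC}. Theorem~\ref{th:lower} combines the two facts about the resolvent mentioned above with concentration of logarithms of minors.

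For Theorem~\ref{th:sym} the growth has to come from fluctuations alone. We place the blocks at the nodes of a network. Up to a small error, the logarithmic growth of an approximate null vector between two terminals is distributed as the left end $L$ of a random interval $[L,U]$ whose law is symmetric about zero. Joining networks in series adds the intervals, while joining them in parallel takes a median. The key quantity is
$$
\kappa(L):=\frac{\Prob\{L>0\}}{\text{density of $L$ at }0}.
$$
After a large parallel connection, the ratio of the variance to the absolute value of the mean is close to $2\kappa(L)$. A series connection preserves this ratio and makes the law nearly Gaussian. For a Gaussian with a sufficiently negative mean, the ratio is close to $\kappa$. Thus one parallel and one series step nearly double $\kappa$, at the cost of a constant factor in the size of the network, and we iterate. This is a rigorous hierarchical counterpart of the growth of disorder predicted by physicists for two-dimensional chiral models \cite{Gade,MDH}.

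\section{Notation and preliminaries}

\subsection{Notation}

A {\it standard Gaussian matrix} has i.i.d.\ real, or circular complex, Gaussian entries with unit second absolute moment. We write $\varphi$ for the standard normal density and $\bar\Phi(t):=\int_t^\infty\varphi$. The notation $a=(1\pm\varepsilon)b$ means $|a-b|\leq\varepsilon b$. We often abbreviate $M-z\,\Id$ to $M-z$. Constants $C,c>0$ may depend on $r$ and on parameters that have already been fixed.

The function $z\mapsto s_{\min}(A-z)$ is $1$--Lipschitz, so a net argument gives
\begin{equation}\label{eq:net}
\Prob\{\D_r\not\subset\Lambda_{2\delta}(A)\}\leq9\delta^{-2}\sup_{z\in\D_r}\Prob\{s_{\min}(A-z)>\delta\},\qquad 0<\delta\leq1.
\end{equation}
A profile of size at most $n-d$ can be {\it padded} to size $n$ by adding constant doubly stochastic diagonal blocks with sizes in $[d,2d)$. This does not increase $s_{\min}(A-z)$.

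\subsection{Limit theorems and anti-concentration}

We use the Berry--Esseen theorem and the following local versions of it.

\begin{theorem}[See \cite{BG} and {\cite[Chapter~VII]{Petrov}}]\label{th:llt}
Let $X_1,X_2,\dots$ be i.i.d.\ real variables and let $M\geq1$.
\begin{itemize}
\item[(a)] If $X_1$ has mean zero, variance one, density at most $M$ and $\Exp|X_1|^3\leq M$, then the density of $b^{-1/2}\sum_{i\leq b}X_i$ differs from $\varphi$ by at most $C_M/\sqrt b$ everywhere.
\item[(b)] If $X_1$ takes only the values $-1,0,1$, each with probability at least $1/M$, and $v:=\Var X_1$, then for all integers $j$,
$$
\Big|\Prob\Big\{\sum_{i\leq p}X_i=j\Big\}-\frac1{\sqrt{pv}}\,\varphi\Big(\frac{j-p\,\Exp X_1}{\sqrt{pv}}\Big)\Big|\leq\frac{C_M}{p}.
$$
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:affine}
Let $\xi_j$ be independent copies of the variable from Theorem~\ref{th:lower}, and let $X=a_0+\sum_ja_j\xi_j$ satisfy $\Exp|X|^2=1$. Then $\Prob\{|X|\leq t\}\leq Ct^{2/3}$ for $t>0$. Consequently, $\Exp\exp(\frac12|\log|X||)\leq C$. The constants depend only on $\rho_0$.
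\end{lemma}
\begin{proof}
Let $t\leq1/4$ and $a:=(\sum_{j\geq1}|a_j|^2)^{1/2}$. If $a\geq t^{1/3}$, use the bound $\Prob\{|X|\leq t\}\leq Ct/a$; see \cite{RV} and \cite[Section~2.3]{T}. Otherwise $|a_0|\geq3/4$, and Chebyshev's inequality gives $\Prob\{|X|\leq t\}\leq4a^2\leq4t^{2/3}$.
\end{proof}

\subsection{The resolvent of a shifted Gaussian block}

\begin{lemma}\label{lem:moments}
Let $d\geq C$, and let $\sqrt d\,B$ and $\Gamma$ be independent $d\times d$ standard Gaussian matrices, both real or both complex. Let $z\in\D_r$, let $x\in\C^d$ be a unit vector, and set $\omega:=\|(B-z)^{-1}\Gamma x\|_2/d$. Then $\Exp\,\omega^{1/2}+\Exp\,\omega^{-1/2}\leq C$.
\end{lemma}
\begin{proof}
Let $B_l$ be an $l\times l$ Gaussian matrix with entries of variance $1/d$, and put $\Delta_l:=\|(B_l-z)^{-1}e_1\|_2^{-1}$. Let $\nu$ be a unit vector annihilated by the last $l-1$ rows of $B_l-z$. Then
$$
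\Delta_l=|{\rm row}_1(B_l)\,\nu-z\nu_1|,
$$
where, given $\nu$, the first term is a centered Gaussian with second absolute moment $1/d$. Hence $\Exp\Delta_d^{-1/2}\leq Cd^{1/4}$.

As in \cite{SST}, we use invariance under conjugation: if $g$ is an independent standard Gaussian vector of the same type, then $\|(B_l-z)^{-1}g\|_2$ is distributed as $\|g\|_2/\Delta_l$, with independent factors. Applying this to $\Gamma\,\Re x$ and $\Gamma\,\Im x$ gives $\Exp\,\omega^{1/2}\leq C$.

Next, $\nu$ is proportional to $(1,-(B_{l-1}-z)^{-1}g/\sqrt d)$, where $B_{l-1}$ is the lower right corner of $B_l$ and $g/\sqrt d$ is the column next to it. Since $\Exp\|g\|_2^{-2}\leq1/(l-3)$, we get for $rd+3\leq l\leq d$
$$
\Exp\Delta_l^2=\frac1d+|z|^2\,\Exp|\nu_1|^2\leq\frac1d+\frac{r^2d}{l-3}\,\Exp\Delta_{l-1}^2\leq\frac1d+r\,\Exp\Delta_{l-1}^2.
$$
Also $\Exp\Delta_l^2\leq2$ for all $l$, so iteration yields $\Exp\Delta_d^2\leq C/d$. Put $G:=(B-z)^{-1}$. By the inequality between the harmonic and arithmetic means,
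$$
\Exp\|G\|_{HS}^{-2}\leq d^{-2}\sum_i\Exp\|Ge_i\|_2^{-2}\leq Cd^{-2}.
$$
Given $B$, the variable $\|G\Gamma x\|_2^2/\|G\|_{HS}^2$ is a convex combination of squares of real standard Gaussians. By Jensen's inequality its moment of order $-1/4$ is bounded by an absolute constant. Therefore $\Exp\,\omega^{-1/2}\leq Cd^{1/2}\,\Exp\|G\|_{HS}^{-1/2}\leq C$.
\end{proof}

The next lemma identifies a finite compression of the resolvent. The limit law of one diagonal entry was found in \cite{BBP}.

\begin{lemma}\label{lem:block}
Fix $k\geq1$. Let $B,P,Q$ be independent complex Gaussian matrices of sizes $d\times d$, $k\times d$, $d\times k$, with entries of variance $1/d$. Let $z\in\D_r$, $1-k/d\leq\rho\leq1$ and $d\geq C$. Then the total variation distance between the laws of
$$
P(\rho B-z)^{-1}Q\qquad\text{and}\qquad\sqrt{1-|z|^2}\;\Gamma'\Gamma^{-1}
$$
is at most $Cd^{-1/3}$. Here $\Gamma,\Gamma'$ are independent $k\times k$ standard complex Gaussian matrices, and $C$ depends on $k$ and $r$.
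\end{lemma}
\begin{proof}
Put $\zeta:=z\sqrt d/\rho$. Let $M_l+\zeta\,\Id$ be an $l\times l$ standard complex Gaussian matrix, let $E$ consist of the first $k$ columns of the identity, and set
$$
W_l:=\big((M_l^{-1}E)^*(M_l^{-1}E)\big)^{-1}.
$$
The law of $W_l$ is unchanged if $E$ is replaced by any isometry independent of $M_l$. Recall also that in the polar decomposition $V=E'T$ of a standard Gaussian matrix with $k$ columns, the isometry $E'$ is independent of $T=(V^*V)^{1/2}$.

{\it A recursion.} Write the last $l-k$ rows of $M_l$ as $(V\ \ M_{l-k})$. They annihilate the columns of $X:=\binom{\Id}{-M_{l-k}^{-1}V}$, and $X^*X$ is distributed as $\Id+TW_{l-k}^{-1}T$, with $T$ and $W_{l-k}$ independent. Let $F$ be any function of these rows with $FF^*=(X^*X)^{-1}$. Then $XF$ is an isometry, and
$$
M_lXF=E(\Gamma-\zeta F),
$$
where $\Gamma$ is standard Gaussian and independent of $F$. Thus $W_l=(\Gamma-\zeta F)(\Gamma-\zeta F)^*$, and the law of this matrix depends on $F$ only through $FF^*$. It follows that if $YY^*$ is distributed as $W_{l-k}$, and $Y,T,\Gamma$ are independent, then
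\begin{equation}\label{eq:rec}
Y^+:=\Gamma-\zeta\,T^{-1}Y\,(\Id+Y^*T^{-2}Y)^{-1/2}
\end{equation}
has $Y^+(Y^+)^*$ distributed as $W_l$.

{\it Comparison with a stationary sequence.} Let $J:=\lceil\log^2d\rceil$. Start from $Y_0:=W_{d-2Jk}^{1/2}$ and define $Y_1,\dots,Y_{2J}$ by \eqref{eq:rec}, using independent pairs $(T_j,\Gamma_j)$. With probability at least $1-C/d$ we have $\|\Gamma_j\|\leq\log d$ and $\|\rho^{-1}\sqrt d\,T_j^{-1}-\Id\|\leq d^{-2/5}$ for all $j$. On this event,
$$
\|Y_1\|\leq\log d+2\sqrt d,\qquad \|Y_j\|\leq\log d+\tfrac{1+r}2\|Y_{j-1}\|.
$$
Hence $\|Y_j\|\leq C\log d$ for $j\geq J$, and so
$$
\|Y_j-(\Gamma_j-zY_{j-1})\|\leq Cd^{-2/5}\log d,\qquad j>J.
$$
Let $\sqrt{1-|z|^2}\,\tilde Y_J$ be an independent standard Gaussian matrix, and put $\tilde Y_j:=\Gamma_j-z\tilde Y_{j-1}$ for $j>J$. All the $\tilde Y_j$ have the same law. Given everything except $\Gamma_{2J}$, the matrices $Y_{2J}$ and $\tilde Y_{2J}$ are shifts of $\Gamma_{2J}$. Since $|z|\leq r<1$, the two shifts differ by at most $Cd^{-1/3}$ with probability $1-C/d$. The laws of $Y_{2J}$ and $\tilde Y_{2J}$ are thus within $Cd^{-1/3}$ in total variation.

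Finally, let $\sqrt d\,Q=E'T$ be the polar decomposition. Conditioning on $B$ and $Q$ shows that $P(\rho B-z)^{-1}Q$ is distributed as $\Gamma'(\rho\sqrt d\,T^{-1}Y_{2J})^{-1}$, with $\Gamma',T,Y_{2J}$ independent. Replace $Y_{2J}$ by $\tilde Y_{2J}$. With probability $1-C/d$ the factor $\rho\sqrt d\,T^{-1}$ is within $d^{-2/5}$ of the identity, and removing it then changes the Gaussian law by at most $Cd^{-2/5}$ in total variation.
\end{proof}

\section{The smallest singular value for doubly stochastic profiles}

\begin{proof}[Proof of Theorem~\ref{th:ds}]
Let $K$ be a large integer depending on $r$, and put $m:=\lfloor n/(2(K^2+1)d)\rfloor$. Consider the directed graph with nodes $a_t$ and $b_{i,t}$, where $t\leq m$ and $i\leq K^2$, and with the following arcs:
\begin{itemize}
\item $a_t\to a_{t+1}$ for $t<m$, of weight $K$;
\item $a_m\to b_{i,1}\to b_{i,2}\to\dots\to b_{i,m}\to a_1$ for each $i$, all of weight $1/K$.
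\end{itemize}
At each node $v$ the incoming and outgoing weights have the same sum $\phi_v$. It equals $K$ at the nodes $a_t$ and $1/K$ at the others.

Give each node $d$ indices. The diagonal block $A_{vv}$ has variances $(1-\phi_v/d)/d$. For an arc $v\to w$ of weight $\phi$, the block $A_{wv}$ has variances $\phi/d^2$. All other blocks vanish. This profile is doubly stochastic. It is a band profile once the nodes are listed in the groups $\{a_t\}\cup\{b_{i,m+1-t}:i\leq K^2\}$, $t=1,\dots,m$. We pad it to size $n$.

Fix $z\in\D_r$ and a unit vector $x_{a_1}$. Each node $w\neq a_1$ has a unique predecessor $v$, and we define recursively
$$
x_w:=-(A_{ww}-z)^{-1}A_{wv}\,x_v.
$$
The arc $v\to w$ has weight $\phi_w$. Apply Lemma~\ref{lem:moments} with the radius $(1+r)/2$ and the shift $z(1-\phi_w/d)^{-1/2}$. For $d$ large in terms of $K$ we obtain, conditionally on the blocks used before $w$,
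$$
\Exp\big(\|x_w\|_2/\|x_v\|_2\big)^{\pm1/2}\leq C_0\,\phi_w^{\pm1/4},
$$
where $C_0$ depends only on $r$. Choose $K$ so that $C_0K^{-1/4}\leq e^{-2}$. Then
$$
\Exp\|x_{a_m}\|_2^{-1/2}\leq e^{-2(m-1)},\qquad
\Exp\big(\|x_{b_{i,m}}\|_2/\|x_{a_m}\|_2\big)^{1/2}\leq e^{-2m}.
$$
The vector $(A-z)x$ vanishes outside the node $a_1$, where it equals
$$
(A_{a_1a_1}-z)\,x_{a_1}+\sum_iA_{a_1b_{i,m}}\,x_{b_{i,m}}.
$$
The blocks in this expression are independent of $x$, and each of them maps a fixed unit vector to a vector with mean square norm at most $2$. Since $\|x\|_2\geq\|x_{a_m}\|_2$, we conclude that
$$
\Exp\,s_{\min}(A-z)^{1/2}\leq Ce^{-2m}.
$$
Markov's inequality and \eqref{eq:net} with $\delta=e^{-m/2}$ give $\D_r\subset\Lambda_{2\delta}(A)$ with probability at least $1-Ce^{-3m/4}$.
\end{proof}

\section{The smallest singular value for symmetric profiles}

\subsection{Profiles built on networks}

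A {\it network} $\Net=(\cV,\cE)$ is a finite connected multigraph without loops, with two distinct marked nodes $\alpha,\beta$ called terminals. Let $k_v\leq d$ be the degree of the node $v$. The {\it profile of $\Net$} has a set $I_v$ of $d$ indices for each node $v$, and one index for each edge $e$. Its non-zero entries are
$$
s_{ij}=\frac1d\Big(1-\frac{k_v}{2d}\Big)\quad(i,j\in I_v),\qquad
s_{ie}=s_{ei}=\frac1{2d}\quad(i\in I_v,\ v\in e).
$$
It is symmetric and doubly stochastic, and its non-zero entries lie in $[\frac1{2d},\frac1d]$.

For $z\in\D_r$ put
$$
\mu:=\frac{2z}{\sqrt{1-|z|^2}},\qquad\Theta:=\begin{pmatrix}1&0\\\mu&-1\end{pmatrix}.
$$
The singular values of $\Theta$ are $e^{\pm\ell/2}$, where $0\leq\ell=\ell(z)\leq C$.

Orient the edges arbitrarily. Replace each edge $e=(v,w)$ by two {\it links} $\gamma=(e,\pm)$ with the same ends $(v,w)$. Give the links independent thresholds
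$$
\tau_{(e,\pm)}:=\chi_{(e,\pm)}\pm\ell,\qquad\Prob\{\chi_\gamma<t\}=\frac{e^t}{1+e^t}.
$$
For $h\in\R^{\cV}$ and $t\in\R$ define
$$
\mathcal F(h):=\frac12\sum_{\gamma=(v,w)}|h_v-h_w-\tau_\gamma|,\qquad
\Psi_\Net(t):=\min\{\mathcal F(h):\ h_\beta-h_\alpha=t\}.
$$
The function $\Psi_\Net$ is convex, and we denote its interval of minimizers by $[L(\Net),U(\Net)]$. Negating all thresholds and exchanging the two links of every edge preserves their law. Hence the orientation plays no role, and
\begin{equation}\label{eq:symm}
(L,U)\ \text{ has the same law as }\ (-U,-L).
\end{equation}

\begin{prop}\label{prop:reduction}
For every $\varepsilon>0$ there is $M=M(\varepsilon)$ with the following property. Let $\Net$ have degrees at most $k$ and terminals of degree one. Let $A$ be the complex Gaussian matrix with the profile of $\Net$, and let $z\in\D_r$ and $d\geq C_{k,r}$. Then for all $t$,
$$
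\Prob\{s_{\min}(A-z)\leq Me^{-t/2}\}\geq\Prob\{L(\Net)\geq t\}-\varepsilon-C_{k,r}|\cV|\,d^{-1/3}.
$$
\end{prop}

The proof uses an auxiliary Gaussian system. Put $m_\alpha:=2$ and $m_v:=k_v$ for $v\neq\alpha$. For $v\in e$ let $G_{v,e}$ be independent $2\times m_v$ standard complex Gaussian matrices. Consider the equations
\begin{equation}\label{eq:system}
G_{w,e}\,y_w=\Theta\,G_{v,e}\,y_v,\qquad e=(v,w)\in\cE,
\end{equation}
for $y=(y_v)$, $y_v\in\C^{m_v}$. There are $N:=2|\cE|$ scalar equations in $N+1$ unknowns.

\begin{lemma}\label{lem:null}
Almost surely, \eqref{eq:system} has a one-dimensional space of solutions. For a non-zero solution, $\log(\|y_\beta\|_2^2/\|y_\alpha\|_2^2)$ has the same law as $L(\Net)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $\Sigma$ be the Schur complement of $A-z$ on the edge indices. A vector on the edges extends to one for which the rows indexed by $\bigcup_v I_v$ vanish, so $s_{\min}(A-z)\leq s_{\min}(\Sigma)$. Each node contributes to $\Sigma$ an independent term $-\frac12P(\rho B-z)^{-1}Q$, acting on its $k_v$ edges, with $\rho^2=1-k_v/(2d)$. By Lemma~\ref{lem:block}, $\Sigma$ is within $C|\cV|d^{-1/3}$ in total variation of $\frac12\sqrt{1-|z|^2}\,H$, where
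$$
H:=\sum_{v\in\cV}Z_v-\mu\,\Id,\qquad Z_v:=\Gamma_v'\Gamma_v^{-1}.
$$
For $v\neq\alpha$ we may take the rows of $\Gamma_v$ to be the first rows of the matrices $G_{v,e}$, and the rows of $\Gamma_v'$ to be their second rows.

Let $y\neq0$ solve \eqref{eq:system}, and write $G_{v,e}y_v=(x_e,u_{v,e})^\top$. By the form of $\Theta$, the number $x_e$ does not depend on the end of $e=(v,w)$, and $u_{v,e}+u_{w,e}=\mu x_e$. For $v\neq\alpha$ we have $(Z_vx)_e=u_{v,e}$. Thus $Hx$ vanishes except at the edge $e_0$ containing $\alpha$, where it equals $Z_\alpha x_{e_0}-u_{\alpha,e_0}$. The edge containing $\beta$ shows that $\|x\|_2\geq|\Gamma_\beta|\,\|y_\beta\|_2$. Therefore
$$
s_{\min}(H)\leq\frac{(1+|Z_\alpha|)\,\|G_{\alpha,e_0}\|}{|\Gamma_\beta|}\cdot\frac{\|y_\alpha\|_2}{\|y_\beta\|_2}.
$$
The first factor has a law that depends on no parameters. Choose $M$ so that it exceeds $M$ with probability at most $\varepsilon$, and apply Lemma~\ref{lem:null}.
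\end{proof}

\subsection{Null vectors}

The density computed below is an instance of the mixed volume formulas for zeros of Gaussian polynomial systems \cite{EK,MR}. Reading it in terms of random thresholds is akin to computing mixed volumes by random liftings \cite{HSt}. We claim no novelty for this step, and prove the case that we need.

\begin{proof}[Proof of Lemma~\ref{lem:null}]
Use the singular value decomposition of $\Theta$ and unitary invariance. The system \eqref{eq:system} becomes a system of independent equations, one for each link $\gamma=(e,\pm)$ with ends $(v,w)$:
$$
\sqrt{s_{\gamma v}}\;g_{\gamma v}^\top y_v+\sqrt{s_{\gamma w}}\;g_{\gamma w}^\top y_w=0,\qquad s_{\gamma v}=e^{\mp\ell},\quad s_{\gamma w}=1,
$$
where the $g$'s are standard complex Gaussian vectors. Let $\mathcal M$ be its $N\times(N+1)$ matrix.

Assign one link of each edge to each end of that edge. Then $\alpha$ receives $m_\alpha-1$ links and every other node $v$ receives $m_v$. Reassigning one link on each edge of a path moves the deficit from $\alpha$ to any prescribed node. Hence all maximal minors of $\mathcal M$ are non-zero polynomials. So almost surely the solution is unique up to a scalar, and all its coordinates are non-zero.

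{\it Step 1: the density.} Let $\|y\|_2=1$, and put $t_v:=\|y_v\|_2^2$, $\hat y_v:=y_v/\sqrt{t_v}$ and $\Delta_\gamma:=s_{\gamma v}t_v+s_{\gamma w}t_w$. By the Kac--Rice formula \cite[Chapter~6]{AW}, the null line has density
\begin{equation}\label{eq:KR}
\prod_\gamma\frac1{\pi\Delta_\gamma}\cdot\Exp\big[\,|\det(\mathcal M|_{y^\perp})|^2\ \big|\ \mathcal My=0\,\big]
\end{equation}
with respect to the Fubini--Study volume on $\C{\rm P}^N$, whose total mass is $\pi^N/N!$.

Decompose $y^\perp$ into the spaces $y_v^\perp\subset\C^{m_v}$ and the space $\mathcal L:=y^\perp\cap{\rm span}(\hat y_v)$, of dimension $|\cV|-1$. Under the conditioning, the row $\gamma$ is a sum of three independent centered parts. Two are isotropic Gaussians on $y_v^\perp$ and $y_w^\perp$, with variances $s_{\gamma v}$ and $s_{\gamma w}$. The third acts on $\mathcal L$ and is a standard complex Gaussian multiple of
$$
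\Big(\frac{s_{\gamma v}t_v\,s_{\gamma w}t_w}{\Delta_\gamma}\Big)^{1/2}\Big(\frac{\hat y_v}{\sqrt{t_v}}-\frac{\hat y_w}{\sqrt{t_w}}\Big)^*.
$$
Expand the determinant by multilinearity; the resulting terms are orthogonal. For a set $\cT$ of $|\cV|-1$ links, the Gram determinant of the vectors $\hat y_v/\sqrt{t_v}-\hat y_w/\sqrt{t_w}$ vanishes unless $\cT$ is a spanning tree. For a tree, the Cauchy--Binet formula gives $\sum_u\prod_{v\neq u}t_v^{-1}=\prod_vt_v^{-1}$.

Call a pair $(\cT,\iota)$ {\it admissible} if $\cT$ is a spanning tree of links and $\iota$ assigns each remaining link to one of its ends, so that every node $v$ receives exactly $m_v-1$ links. Put $q_{\gamma v}:=s_{\gamma v}t_v/\Delta_\gamma$ for both ends of $\gamma$. Then \eqref{eq:KR} equals
$$
\pi^{-N}\prod_v\frac{(m_v-1)!}{t_v^{m_v}}\cdot R,\qquad
R:=\sum_{(\cT,\iota)\text{ admissible}}\ \prod_{\gamma\notin\cT}q_{\gamma\iota(\gamma)}\prod_{\gamma=(v,w)\in\cT}q_{\gamma v}\,q_{\gamma w}.
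$$
The image of the volume under $y\mapsto t$ is $\pi^N\prod_v\frac{t_v^{m_v-1}}{(m_v-1)!}\,dt$ on the simplex. In the coordinates $h_v:=\log(t_v/t_\alpha)$, $v\neq\alpha$, we have $dh=dt/\prod_vt_v$. Thus $h$ has density $R$.

{\it Step 2: the thresholds.} For $\gamma=(v,w)$ we have $q_{\gamma v}=\Prob\{\tau_\gamma<h_v-h_w\}$ and $q_{\gamma w}=1-q_{\gamma v}$, and the density of $\tau_\gamma$ at $h_v-h_w$ is $q_{\gamma v}q_{\gamma w}$.

Given the thresholds, let $h^\cT$ be the solution of $h_\alpha=0$ and $h_v-h_w=\tau_\gamma$ for $\gamma\in\cT$. Say that an admissible pair is {\it realized} if, for every $\gamma=(v,w)\notin\cT$, the number $h^\cT_v-h^\cT_w-\tau_\gamma$ is positive when $\iota(\gamma)=v$ and negative when $\iota(\gamma)=w$. The map $h^\cT\mapsto(\tau_\gamma)_{\gamma\in\cT}$ has determinant $\pm1$. Therefore, for a Borel set $\Omega$, the integral $\int_\Omega R$ is the expected number of realized pairs with $h^\cT\in\Omega$.

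Suppose that $(\cT,\iota)$ is realized. Extend $\iota$ by assigning each link of $\cT$ to its end farther from $\alpha$ in $\cT$. Every node $v$ now receives $k_v$ of its $2k_v$ links. Put $\epsilon_\gamma:=1$ if $\gamma=(v,w)$ is assigned to $v$, and $\epsilon_\gamma:=-1$ otherwise. Then $\sum_\gamma\epsilon_\gamma(h_v-h_w)=0$ for all $h$, so
$$
\mathcal F(h)\geq-\frac12\sum_\gamma\epsilon_\gamma\tau_\gamma,
$$
with equality exactly when $\epsilon_\gamma(h_v-h_w-\tau_\gamma)\geq0$ for all $\gamma$. Equality holds at $h^\cT$, hence at every minimizer $h$ of $\mathcal F$. If $h_\alpha=0$, these inequalities along $\cT$ give $h\geq h^\cT$ coordinatewise.

So $h^\cT$ is the least minimizer that vanishes at $\alpha$. In particular $h^\cT_\beta=L(\Net)$. Moreover, the least minimizer determines $(\cT,\iota)$, so at most one pair is realized. Since $\int R=1$, almost surely exactly one is, and the lemma follows.
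\end{proof}

\subsection{Medians of random intervals}

\begin{defi}
A real variable $X$ is {\bf $K$--regular} if it has a continuous density $f\leq K$, and
$$
\Exp X^2\leq K,\qquad\frac1K\leq\Prob\{X>0\}\leq\frac13,\qquad f(0)\geq\frac1K,
$$
and $f(x)=(1\pm0.01)f(0)$ for $|x|\leq1/K$.
\end{defi}

For a variable with a continuous density $f$ and $f(0)>0$, put $\kappa(X):=\Prob\{X>0\}/f(0)$. Note that $\kappa(tX)=t\,\kappa(X)$ for $t>0$.

\begin{lemma}\label{lem:median}
For every $K$ there are $K_1$ and $p_0$ with the following property. Let $L\leq U$ satisfy \eqref{eq:symm}, and let $L$ be $K$--regular with density $f$. Let $p\geq p_0$, let $(L_i,U_i)_{i\leq p}$ be independent copies of $(L,U)$, and let $L^*$ be the $p$--th smallest of these $2p$ numbers. Then $\sqrt p\,L^*$ has density at most $K_1$ and third absolute moment at most $K_1$. Moreover,
$$
-\Exp L^*=(1\pm0.03)\frac1{4pf(0)},\qquad
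\Var L^*=(1\pm0.03)\frac{\Prob\{L>0\}}{2pf(0)^2}.
$$
\end{lemma}
\begin{proof}
All constants and $o(\cdot)$ terms below depend only on $K$. Let $U^*$ be the $(p+1)$--st smallest number; it has the law of $-L^*$. Put $q(x):=\Prob\{L>x\}$ and
$$
N(x):=\sum_{i\leq p}\big({\bf1}_{\{L_i>x\}}-{\bf1}_{\{U_i\leq x\}}\big).
$$
Then $L^*>x$ if and only if $N(x)\geq1$, and $U^*>x$ if and only if $N(x)\geq0$. Each summand equals $1$ with probability $q(x)$ and $-1$ with probability $q(-x)$. Its mean is $-\psi(x)$, where $\psi(x):=\int_{-x}^xf$, and $\psi(x)=(1\pm0.01)\,2f(0)x$ for $0\leq x\leq1/K$.

If $N(x)\geq0$, then at least half of the $U_i$ exceed $x$. Together with Hoeffding's inequality, this gives for $x>0$
\begin{equation}\label{eq:tail}
\tfrac12\Prob\{|L^*|>x\}\leq\Prob\{N(x)\geq0\}\leq\min\Big(e^{-cp\min(x,1)^2},\ (4K/x^2)^{p/2}\Big).
\end{equation}
The bound on the third moment follows. By symmetry,
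\begin{align*}
-\Exp L^*&=\tfrac12\Exp(U^*-L^*)=\int_0^\infty\Prob\{N(x)=0\}\,dx,\\
\Exp(L^*)^2&=\int_0^\infty2x\,\big(\Prob\{N(x)\geq1\}+\Prob\{N(x)\geq0\}\big)\,dx.
\end{align*}
By \eqref{eq:tail}, the range $x>x_p:=p^{-1/2}\log p$ contributes $o(1/p)$ to both integrals.

For $|x|\leq c$, each summand of $N(x)$ takes each of the values $-1,0,1$ with probability at least $c$. For $0\leq x\leq x_p$ its variance is $2q(0)+o(1)$. Put $a:=2f(0)\sqrt{p/(2q(0))}$. Theorem~\ref{th:llt}(b) and the Berry--Esseen theorem give, for $0\leq x\leq x_p$,
\begin{align*}
\Prob\{N(x)=0\}&=\frac{1+o(1)}{\sqrt{2pq(0)}}\,\varphi\big((1\pm0.011)\,ax\big)+O(1/p),\\
\Prob\{N(x)\geq1\}+\Prob\{N(x)\geq0\}&=2\bar\Phi\big((1\pm0.011)\,ax\big)+O(p^{-1/2}).
\end{align*}
The additive errors contribute $o(1/p)$ to the integrals. Since $\int_0^\infty\varphi=1/2$ and $\int_0^\infty4x\bar\Phi(x)\,dx=1$, and since $(\Exp L^*)^2=O(p^{-2})$, we obtain the two formulas.

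It remains to bound the density. Suppose that $L^*$ equals $L_i$ or $U_i$. Then almost surely the sum defining $N(L^*)$, with the $i$--th term omitted, equals $0$ or $1$. At a fixed point $x$ this has probability at most $C/\sqrt p$, by Theorem~\ref{th:llt}(b) for $|x|\leq c$ and by Hoeffding's inequality otherwise. Conditioning on $(L_i,U_i)$ and summing over $i$ bounds the density of $L^*$ by $2pK\cdot C/\sqrt p$.
\end{proof}

\subsection{A hierarchy of networks}

Fix an integer $p\geq2$ and positive integers $b_1,b_2,\dots$. Let $\Net_0$ be a single edge. A {\it bundle} consists of $p$ copies of $\Net_j$ joined in parallel. The network $\Net_{j+1}$ is the series connection of a single edge, $b_{j+1}$ bundles, and another single edge. Its terminals have degree one, and all degrees are at most $2p$. Write $L^{(j)}:=L(\Net_j)$ and $U^{(j)}:=U(\Net_j)$.

\begin{lemma}\label{lem:sp}
Let $L_1^*,L_2^*,\dots$ be independent copies of the variable $L^*$ built from $(L^{(j)},U^{(j)})$ as in Lemma~\ref{lem:median}. Let $\eta$ be an independent sum of two independent copies of $L^{(0)}$. Then $L^{(j+1)}$ has the law of $L_1^*+\dots+L^*_{b_{j+1}}+\eta$.
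\end{lemma}
\begin{proof}
We show at the same time that, up to an additive constant, $\Psi_{\Net_j}$ is the distance to $[L^{(j)},U^{(j)}]$. This is clear for $j=0$.

Parallel connection adds the functions $\Psi$. So for a bundle, $\Psi(t)$ equals $\frac12\sum_i(|t-L_i|+|t-U_i|)$ up to a constant. It is minimized on $[L^*,U^*]$, and outside this interval its slope is a non-zero integer. Hence $\Psi-\min\Psi\geq\dist(\cdot,[L^*,U^*])$.

Series connection takes the infimal convolution of the functions $\Psi$. By the triangle inequality, $\Psi_{\Net_{j+1}}-\min\Psi_{\Net_{j+1}}$ is at least the distance to the Minkowski sum of the intervals of the components. Equality is attained by placing the whole excess on one of the two single edges.
\end{proof}

\begin{prop}\label{prop:growth}
There are integers $p,\bar b\geq2$ and $c>0$, depending only on $r$, with the following property. For each $z\in\D_r$ one can choose $b_1,b_2,\ldots\leq\bar b$ so that
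$$
\Prob\{L^{(j)}\geq c\,(3/2)^j\}\geq c\qquad\text{for all }j\geq0.
$$
\end{prop}
\begin{proof}
The variable $L^{(0)}$ is the minimum of $\chi+\ell$ and $\chi'-\ell$, with $\chi,\chi'$ independent logistic variables. Thus $\Prob\{L^{(0)}>0\}\leq1/4$, and $L^{(0)}$ is $K_0$--regular for some $K_0=K_0(r)$. In particular, $\kappa(L^{(0)})\geq\kappa_0:=K_0^{-2}$. Fix $u=u(r)\geq100$ such that $\Exp\eta^2\leq(u\kappa_0)^2/100$.

We will choose $K\geq K_0$ in terms of $u$, and then $p$ in terms of $K$. We prove by induction that for some $\lambda_j>0$,
\begin{equation}\label{eq:ind}
L^{(j)}/\lambda_j\ \text{ is $K$--regular},\qquad\kappa(L^{(j)})\geq(3/2)^j\kappa_0.
\end{equation}
This holds for $j=0$ with $\lambda_0=1$.

Assume \eqref{eq:ind}, and put $a:=-\Exp L^*$ and $v:=\Var L^*$. Lemma~\ref{lem:median}, applied after division by $\lambda_j$, gives
$$
v/a\geq1.88\,\kappa(L^{(j)}),\qquad c_Kp^{-1/2}\leq a/\sqrt v\leq C_Kp^{-1/2}.
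$$
Let $b=b_{j+1}$ be the least integer with $u':=a\sqrt{b/v}\geq u$. For large $p$ we have $u'\leq u+1$ and $c_Kp\leq b\leq\bar b$, where $\bar b$ depends only on $K,u,p$. Put
\begin{equation}\label{eq:scale}
\lambda_{j+1}:=\sqrt{bv}=u'v/a\geq1.88\,u'\kappa(L^{(j)})\geq u\kappa_0.
\end{equation}
By Lemma~\ref{lem:sp}, $X:=L^{(j+1)}/\lambda_{j+1}$ has the law of $Z_b-u'+\eta'$. Here $Z_b$ is the standardized sum of the $L_i^*$, and $\eta':=\eta/\lambda_{j+1}$ satisfies $\Exp\eta'^2\leq0.01$, so that $\Prob\{|\eta'|>1\}\leq0.01$.

Define $X_0$ in the same way with a standard normal variable in place of $Z_b$, and let $g$ be its density. By Lemma~\ref{lem:median}, Theorem~\ref{th:llt}(a) and the Berry--Esseen theorem, the densities of $X$ and $X_0$ differ everywhere by at most $C_K/\sqrt p$, and so do their distribution functions. The density of $X$ is continuous. The function $g$ is bounded by $1$ and is $1$--Lipschitz. Furthermore, $\Exp X^2\leq1+(u+2)^2$ and
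$$
g(0)=\Exp\,\varphi(u'-\eta')\geq\tfrac12\varphi(u+2),\qquad
\tfrac12\bar\Phi(u+2)\leq\Prob\{X_0>0\}\leq0.02.
$$
Hence $X$ is $K$--regular, provided that $K$ is large in terms of $u$, and $p$ is large in terms of $K$ and $u$.

To estimate $\kappa(X)$, recall that $\varphi/\bar\Phi$ is increasing and is at most $t+1$ at $t\geq0$. On the event $\eta'\geq-1$ we therefore have $\varphi(u'-\eta')\leq(u'+2)\bar\Phi(u'-\eta')$. On its complement,
$$
\varphi(u'-\eta')\leq\varphi(u'+1)\leq(u'+2)\,\bar\Phi(u'+1)\leq(u'+2)\,\Prob\{X_0>0\}/0.99.
$$
Since $\Prob\{X_0>0\}=\Exp\,\bar\Phi(u'-\eta')$, taking expectations gives $g(0)\leq1.04\,u'\,\Prob\{X_0>0\}$. So $\kappa(X)\geq1/(1.1u')$ for large $p$. By \eqref{eq:scale},
$$
\kappa(L^{(j+1)})=\lambda_{j+1}\,\kappa(X)\geq\frac{1.88}{1.1}\,\kappa(L^{(j)})\geq\frac32\,\kappa(L^{(j)}).
$$
None of the requirements on $K$ and $p$ depends on $j$ or $z$, so the induction is complete.

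Finally, a $K$--regular variable has $\kappa\leq K$, and it exceeds $1/(2K^2)$ with probability at least $1/(2K)$. Thus \eqref{eq:ind} gives $\lambda_j\geq(3/2)^j\kappa_0/K$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sym}}

Let $p$ and $\bar b$ be as in Proposition~\ref{prop:growth}, and let $j$ be the largest integer with $(2p\bar b^2)^j\leq D^{1/4}$. Then
$$
(3/2)^j\geq cD^{2\theta},\qquad\theta:=\frac{\log(3/2)}{8\log(2p\bar b^2)}<\frac18.
$$
There are $\bar b^{\,j}$ sequences $b_1,\dots,b_j\leq\bar b$. Each gives a network $\Net_j$ with at most $(2p\bar b)^j$ edges, whose profile has size at most $3d(2p\bar b)^j\leq Dd$.

Take the direct sum of $\lfloor\sqrt D\rfloor$ copies of each of these profiles. Its size is at most $3dD^{3/4}\leq n-d$, and we pad it to size $n$. The resulting profile does not depend on $z$ and has all the stated deterministic properties.

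Fix $z\in\D_r$, and consider the network that Proposition~\ref{prop:growth} provides for this $z$. It has at most $2D^{1/4}$ nodes, and $d\geq D$. So the last error term in Proposition~\ref{prop:reduction} is at most $CD^{-1/12}$. For large $D$, the two propositions show that each diagonal block $A'$ corresponding to this network satisfies
$$
s_{\min}(A'-z)\leq C\exp(-cD^{2\theta})\leq\delta:=\tfrac12\exp(-D^\theta)
$$
with probability at least $c$. These blocks are independent, so
$$
\Prob\{s_{\min}(A-z)>\delta\}\leq(1-c)^{\lfloor\sqrt D\rfloor}.
$$
Since $\theta<1/8$, the theorem follows from \eqref{eq:net}.\qed

\subsection{Proof of Theorem~\ref{th:lower}}

Put $M:=A-z\,\Id$. We first prove concentration for its minors by exposing one row at a time; the same device is used for the determinant in \cite{HS}.

Let $P$ be a minor of $M$ that is not the zero polynomial in the $\xi_{ij}$. It is affine in each row of $(\xi_{ij})$, and $F:=\log|P|$ is integrable by Lemma~\ref{lem:affine} and induction on the number of rows. Let $\Exp_k$ denote integration over the $k$--th row. Lemma~\ref{lem:affine} gives $\Exp_k\exp(\frac12|F-\Exp_kF|)\leq C$.

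The $k$--th martingale difference of $F$ is the conditional expectation of $F-\Exp_kF$ given the first $k$ rows. By Jensen's inequality it obeys the same exponential bound, conditionally on the first $k-1$ rows. Bernstein's inequality for martingales now yields
$$
\Prob\{|F-\Exp F|\geq t\}\leq2\exp\big(-c\min(t^2/n,t)\big).
$$
Since $z\neq0$, all principal minors of $M$ are non-zero polynomials, and $G:=M^{-1}$ exists almost surely. By Cramer's rule, each $G_{ij}$ either vanishes almost surely or satisfies
\begin{equation}\label{eq:conc}
\Prob\big\{\big|\log|G_{ij}|-\Exp\log|G_{ij}|\big|\geq t\big\}\leq4\exp\big(-c\min(t^2/n,t)\big).
\end{equation}

Let $M^{(i)}$ be obtained from $M$ by deleting the $i$--th row and column, and define $M^{(i,j)}$ similarly. As an affine function of the $i$--th row of $(\xi_{ij})$, the determinant of $M$ has constant term $-z\det M^{(i)}$. Hence, by Lemma~\ref{lem:affine},
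$$
|G_{ii}|=|\det M^{(i)}/\det M|\leq C/|z|
$$
with probability at least $0.99$. The same bound holds for $\det M^{(i,j)}/\det M^{(i)}$. For $i\neq j$, Jacobi's identity
$$
G_{ij}G_{ji}=G_{ii}G_{jj}-\frac{\det M^{(i,j)}}{\det M}
$$
then shows that $|G_{ij}G_{ji}|\leq C/|z|^2$ with probability at least $0.9$. This also holds for $i=j$.

Since $S$ is symmetric, $M^\top$ has the law of $M$, and so $G_{ij}$ and $G_{ji}$ have the same law. Combining the last bound with \eqref{eq:conc} at $t=C\sqrt n$, we get
$$
\Exp\log|G_{ij}|\leq\log(1/|z|)+C\sqrt n
$$
for every entry that does not vanish almost surely. Apply \eqref{eq:conc} again with $t=C\sqrt{n\log n}$, take the union bound over $i,j$, and use $\|G\|\leq n\max_{i,j}|G_{ij}|$.\qed

\begin{Remark}
In the generality of Theorem~\ref{th:lower}, the exponent $1/2$ is optimal. Let $n$ be even, and let $A$ be tridiagonal with zero diagonal and standard complex Gaussian entries next to it. Separating odd and even indices gives $A=\big(\begin{smallmatrix}0&B\\B'&0\end{smallmatrix}\big)$, with $B,B'$ independent and bidiagonal. Up to $O(\log n)$, the quantity $\log\|B^{-1}\|$ is with high probability the largest increment of a centered random walk. By Donsker's theorem, with probability bounded away from zero we have $e^{4\sqrt n}\leq\|B^{-1}\|\leq e^{5\sqrt n}$ and $\|B'^{-1}\|\leq e^{\sqrt n}$. One block of $(A-z)^{-1}$ is $(\Id-z^2B^{-1}B'^{-1})^{-1}B^{-1}$. For $z=e^{-3\sqrt n}$ this gives $s_{\min}(A-z)\leq2|z|e^{-\sqrt n}$.
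\end{Remark}

\section{Applications to the conditioning of eigenvectors}

When $d\to\infty$, the matrices in Theorems~\ref{th:ds} and~\ref{th:sym} obey the circular law, by \cite[Theorem~1.1]{HS}. Their eigenvalue distribution therefore shows no trace of the instability found above. Their eigenvectors do.

\begin{cor}
Take $r=1/2$. In the setting of Theorem~\ref{th:ds} put $t:=cn/d$, and in the setting of Theorem~\ref{th:sym} put $t:=D^\theta$. With probability at least $1-e^{-t}$, every invertible matrix $V$ such that $V^{-1}AV$ is diagonal satisfies
$$
\|V\|\,\|V^{-1}\|\geq\frac{e^t}{3\sqrt n}.
$$
\end{cor}
\begin{proof}
Comparing areas, we find $z\in\D_{1/2}$ at distance at least $1/(3\sqrt n)$ from every eigenvalue of $A$. On the event $\D_{1/2}\subset\Lambda_{e^{-t}}(A)$ we have
$$
e^t\leq\|(A-z)^{-1}\|\leq3\sqrt n\,\|V\|\,\|V^{-1}\|.\qedhere
$$
\end{proof}

Thus a Gaussian matrix with independent entries can have the same law as its adjoint, satisfy $\Exp AA^*=\Exp A^*A=\Id$, and obey the circular law, while every basis of its eigenvectors has condition number at least $\exp(n^c)$ with high probability.

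\end{document}
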